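\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title[The generalized Kaliman--Kutzschebauch criterion]{A Short Proof of the Generalized Kaliman--Kutzschebauch Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Andrist, Freudenburg, Huang, Kutzschebauch and Schott for the density property of Stein manifolds. Their recursion over a rooted tree is replaced by one quadratic identity. The proof needs a weaker hypothesis than the existence of the tree, and it also covers the algebraic density property.
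\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Stein manifold; all manifolds in this note are connected. Denote by $\VF(X)$ the Lie algebra of its holomorphic vector fields, and by $\g$ the closure, in the compact-open topology, of the subalgebra generated by the $\C$-complete ones. The manifold has the \emph{density property} if $\g=\VF(X)$. Varolin \cite{V2} singled out this condition as the one that carries the approximation theory of Anders\'en and Lempert \cite{AL} from $\C^n$ to other manifolds. The survey \cite{FK} describes its many consequences.

The standard way to verify it goes back to Kaliman and Kutzschebauch \cite{KK1}; see Leuenberger \cite{Leu} for a holomorphic formulation. One first uses a \emph{compatible pair} of complete fields to place an $\OO(X)$-module inside $\g$, and then enlarges this module by automorphisms. Andrist, Freudenburg, Huang, Kutzschebauch and Schott \cite{AFHKS} extended the method from pairs to tuples and applied it to Danielewski surfaces and Gromov--Vaserstein fibers. It was later used for $\mathrm{SL}_2$-varieties in \cite{ADFHK}.

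Following \cite{AFHKS}, a tuple $(\theta_1,\dots,\theta_n)$ of complete holomorphic vector fields on $X$ is \emph{compatible} if:
\begin{enumerate}[label=(\arabic*)]
\item the closure of $\Span(\ker\theta_1\cdots\ker\theta_n)$ contains a non-zero ideal $I$ of $\OO(X)$;
\item the fields are the vertices of a tree with root $\theta_1$, and for each $j\geq 2$ there is a function
\[
a_j\in(\ker\theta_j^2\setminus\ker\theta_j)\cap\ker\theta_{p(j)},
\]
where $\theta_{p(j)}$ is the vertex following $\theta_j$ on the path to the root.
\end{enumerate}
Call $X$ \emph{homogeneous} if its holomorphic automorphisms act transitively. Our purpose is to give a simpler proof of the main theorem of \cite{AFHKS}.

\begin{thm}[Generalized Kaliman--Kutzschebauch criterion]\label{thm:main}
A homogeneous Stein manifold $X$ of dimension $N$ has the density property if it carries $N$ compatible tuples whose roots span $T_xX$ for some $x\in X$.
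\end{thm}

The proof in \cite{AFHKS} moves from the leaves to the root. Each edge changes the direction of the vector field under construction, and crossing the edge requires both this field and its product with the edge label. This leads to an induction on subtrees, applied also to trees with a modified root, with a second recursion over the children of each vertex.

Here the direction never changes. The new ingredient, Lemma \ref{lem:mult}, says that for a complete field $\theta$, a function $a\in\ker\theta^2$ and an \emph{arbitrary} field $\xi$,
\[
\xi,\ a\xi,\ a^2\xi\in\g\quad\Longrightarrow\quad \theta(a)^2\cdot\ker\theta\cdot\xi\subset\g .
\]
So we can start at the root and multiply $\theta_1$ by one kernel after another. The tree only supplies an order in which to do so. Lemma \ref{lem:mult} comes from using the Kaliman--Kutzschebauch commutator formula twice, \emph{without} the usual assumption that one of the two fields annihilates $a$. To our knowledge it has not been noticed before. The passage from a module to all vector fields is that of \cite[Theorem 1]{KK1}, of which we include a short proof.

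Recall that a manifold is \emph{flexible} if complete holomorphic vector fields span each of its tangent spaces. A flexible manifold is homogeneous, because the group generated by the flows has open orbits. Hence the next two statements contain Theorems 2 and 3 of \cite{AFHKS}. Each takes only a few more lines.

\begin{thm}\label{thm:one}
Let $X$ be a homogeneous Stein manifold with a compatible tuple $(\theta_1,\dots,\theta_n)$. Suppose that $V_1,\dots,V_m$ are complete fields which together with $\theta_1$ span some tangent space, and that for each $i$ there is $f_i\in\ker V_i$ with $\theta_1(f_i)\not\equiv0$. Then $X$ has the density property.
\end{thm}

\begin{thm}\label{thm:product}
The product of $\C$ with a flexible Stein manifold of positive dimension has the density property.
\end{thm}

Section \ref{sec:criterion} contains the whole proof of Theorem \ref{thm:main} and its algebraic counterpart. Theorems \ref{thm:one} and \ref{thm:product} are deduced in Section \ref{sec:flex}. In Section \ref{sec:appl} we run the argument on Danielewski surfaces, and we exhibit a triple to which it applies although the required tree does not exist.

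\section{Proof of the generalized Kaliman--Kutzschebauch criterion}\label{sec:criterion}

The bracket is continuous, so $\g$ is a Lie algebra. It is preserved by all automorphisms of $X$. We use two familiar facts.

First, if $\theta$ is complete and $\theta^2(f)=0$, then $f\theta$ is complete \cite{V1}. Indeed, the flow $\phi_s$ of $\theta$ satisfies $f(\phi_s(x))=f(x)+s\,\theta(f)(x)$. So the integral curve of $f\theta$ through $x$ is $t\mapsto\phi_{s(t)}(x)$, where $s$ is the entire solution of the linear equation $s'=f(x)+s\,\theta(f)(x)$ with $s(0)=0$.

Second, for any vector fields $\alpha,\eta$ and any function $a$, the Leibniz rule gives
\begin{equation}\label{eq:KK}
[\alpha,a\eta]-[a\alpha,\eta]=\alpha(a)\,\eta+\eta(a)\,\alpha .
\end{equation}
This is the formula used in \cite{KK1} and \cite{AFHKS}, where one of the two terms on the right is made to vanish. We keep both.

\begin{lemma}\label{lem:mult}
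Let $\theta$ be complete, $a\in\ker\theta^2$ and $h=\theta(a)$. If $\xi$, $a\xi$ and $a^2\xi$ belong to $\g$, then $h^2f\xi\in\g$ for every $f\in\ker\theta$.
\end{lemma}

\begin{proof}
Consider the $\OO(X)$-linear operator $S\eta=h\eta+\eta(a)\theta$ on $\VF(X)$. For $f\in\ker\theta$ the fields $f\theta$ and $af\theta$ are complete, and \eqref{eq:KK} gives $[f\theta,a\eta]-[af\theta,\eta]=fS\eta$. Thus
\begin{equation}\label{eq:rule}
\eta,\ a\eta\in\g\quad\Longrightarrow\quad fS\eta\in\g\ \text{ for all }f\in\ker\theta .
\end{equation}
Taking $\eta=\xi$ and $\eta=a\xi$, we see that $S\xi$ and $aS\xi$ lie in $\g$. So \eqref{eq:rule} applies to $\eta=S\xi$ and gives $fS^2\xi\in\g$. It also gives $fhS\xi\in\g$, as $fh\in\ker\theta$. Since $(S\xi)(a)=2h\,\xi(a)$, we have $S^2\xi=h^2\xi+3h\,\xi(a)\theta$, and therefore
\[
2h^2f\xi=3fhS\xi-fS^2\xi\in\g. \qedhere
\]
\end{proof}

The reason for the last identity is that $S$ acts by $h$ on the kernel of $da$ and by $2h$ on $\theta$, so that $(S-h)(S-2h)=0$.

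\begin{prop}\label{prop:chain}
Let $\theta_1,\dots,\theta_n$ be complete, and let $A_j$ be the algebra $\Span(\ker\theta_1\cdots\ker\theta_j)$. For $j=2,\dots,n$ let $a_j\in A_{j-1}\cap\ker\theta_j^2$ and $h_j=\theta_j(a_j)$. Then
\[
(h_2\cdots h_n)^2\,\overline{A_n}\,\theta_1\subset\g .
\]
\end{prop}

\begin{proof}
Put $c_1=1$ and $c_j=(h_2\cdots h_j)^2$. The fields in $c_1A_1\theta_1$ are complete, hence in $\g$. Suppose that $c_{j-1}A_{j-1}\theta_1\subset\g$. This space is stable under multiplication by $a_j\in A_{j-1}$, so Lemma \ref{lem:mult}, with $\theta=\theta_j$ and $a=a_j$, applies to each of its elements. Hence $c_jA_j\theta_1\subset\g$. Arriving at $j=n$, we take closures.
\end{proof}

Let $L=\{\xi\in\VF(X):\OO(X)\,\xi\subset\g\}$ be the largest $\OO(X)$-module in $\g$.

\begin{cor}\label{cor:module}
If $(\theta_1,\dots,\theta_n)$ is compatible, then $c\,\theta_1\in L$ for some non-zero $c\in\OO(X)$.
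\end{cor}

\begin{proof}
Number the vertices in order of distance from the root. Then $p(j)<j$, so $a_j\in A_{j-1}$. By Proposition \ref{prop:chain} we may take $c=(h_2\cdots h_n)^2u$ with $0\neq u\in I$. This function is non-zero because $\OO(X)$ is a domain.
\end{proof}

It remains to use homogeneity. The following lemma is a holomorphic form of \cite[Theorem 1]{KK1}.

\begin{lemma}\label{lem:global}
Let $X$ be a homogeneous Stein manifold. If the fields in $L$ span the tangent space at one point, then $\g=\VF(X)$.
\end{lemma}

\begin{proof}
The set $J=\{u\in\OO(X):u\,\VF(X)\subset\g\}$ is a closed ideal, invariant under automorphisms. We must show that $1\in J$.

Choose $\xi_1,\dots,\xi_N\in L$ forming a basis at the given point, and $g_1,\dots,g_N\in\OO(X)$ forming local coordinates there. Put $\omega=dg_1\wedge\dots\wedge dg_N$ and $\delta=\omega(\xi_1,\dots,\xi_N)\not\equiv0$. By Cramer's rule, every $\eta\in\VF(X)$ satisfies
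\[
\delta\,\eta=\sum_{i=1}^N\omega(\xi_1,\dots,\xi_{i-1},\eta,\xi_{i+1},\dots,\xi_N)\,\xi_i\in\g .
\]
So $\delta\in J$, and by homogeneity the functions in $J$ have no common zero.

Given a holomorphically convex compact set $K\subset X$, pick $u_1,\dots,u_k\in J$ with no common zero on a Stein neighbourhood $U$ of $K$. Cartan's Theorem B yields $v_i\in\OO(U)$ with $\sum v_iu_i=1$. By the Oka--Weil theorem, each $v_i$ is a uniform limit on $K$ of functions in $\OO(X)$ (see \cite[Chapters 5 and 7]{Hor} for both results). Such sets $K$ exhaust $X$, so $1\in\overline J=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:module}, each of the $N$ roots lies in $L$ after multiplication by a non-zero function. These multiples span the tangent space at any point near $x$ where none of the $N$ functions vanishes. Now apply Lemma \ref{lem:global}.
\end{proof}

A smooth affine variety $X$ has the \emph{algebraic density property} if its complete algebraic vector fields generate the Lie algebra of all algebraic vector fields. Compatible tuples of algebraic fields are defined as before, with $\C[X]$ in place of $\OO(X)$ and no closure in (1). The algebraic criterion of \cite[Section 2]{AFHKS} follows in the same way.

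\begin{theorem}\label{thm:alg}
Let $X$ be a smooth affine variety on which the algebraic automorphisms act transitively, and let $x\in X$. Suppose that there are compatible tuples of algebraic fields such that the values of their roots at $x$, together with the images of these values under the isotropy group of $x$, span $T_xX$. Then $X$ has the algebraic density property.
\end{theorem}

\begin{proof}
Automorphisms send compatible tuples to compatible tuples, so we may assume that the roots themselves span $T_xX$. Let $\g$ now be the Lie algebra generated by the complete algebraic fields. Repeat the arguments above with regular functions, algebraic fields and algebraic automorphisms, omitting all closures. The last paragraph of the proof of Lemma \ref{lem:global} is replaced by the Nullstellensatz.
\end{proof}

\section{Flexibility and the density property}\label{sec:flex}

Once $L$ contains one field, formula \eqref{eq:KK} in its usual form \cite{KK1} produces others.

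\begin{lemma}\label{lem:move}
If $\xi\in L$, $V$ is complete and $f\in\ker V$, then $\xi(f)V\in L$.
\end{lemma}

\begin{proof}
For every $u\in\OO(X)$ we have $u\,\xi(f)V=[V,fu\xi]-[fV,u\xi]\in\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Corollary \ref{cor:module} gives $c\,\theta_1\in L$ with $c\neq0$, and Lemma \ref{lem:move} gives $c\,\theta_1(f_i)V_i\in L$ for all $i$. These fields span the tangent space at a general point, so Lemma \ref{lem:global} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Write $X=Y\times\C$, with $t$ the coordinate on $\C$. Then $X$ is flexible, hence homogeneous. Let $V$ be a complete field on $Y$, regarded as a field on $X$. Apply Proposition \ref{prop:chain} to $(V,\partial_t)$ with $a_2=t$. Here $h_2=1$, and $A_2$ contains the dense subalgebra $\OO(Y)[t]$, so $V\in L$. Choosing $V$ and $f\in\OO(Y)$ with $V(f)\not\equiv0$, we also get $V(f)\partial_t\in L$ from Lemma \ref{lem:move}. Thus $L$ spans the tangent space wherever $V(f)\neq0$, and Lemma \ref{lem:global} applies.
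\end{proof}

\section{Applications}\label{sec:appl}

In this section everything is algebraic, as in the proof of Theorem \ref{thm:alg}.

\subsection{Danielewski surfaces}
Let $q$ be a polynomial of degree $d\geq1$ with simple zeros. On the smooth surface $D_q=\{xy=q(z)\}\subset\C^3$ consider, as in \cite{AFHKS}, the fields
\[
\theta_1=x\partial_x-y\partial_y,\qquad
\theta_2=q'(z)\partial_x+y\partial_z,\qquad
\theta_3=q'(z)\partial_y+x\partial_z .
\]
The first generates a $\C^*$-action and the other two are locally nilpotent, so all three flow by algebraic automorphisms. The pair $\theta_2,\theta_3$ is independent where $q'(z)\neq0$, and the pair $\theta_1,\theta_2$ is independent where $xy\neq0$. These two sets cover $D_q$, so the algebraic automorphisms act transitively.

\begin{cor}[Kaliman--Kutzschebauch \cite{KK2}]
The surface $D_q$ has the algebraic density property.
\end{cor}

\begin{proof}
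We have $\C[z]\,\theta_1\subset\g$. Lemma \ref{lem:mult} with $a=z$, first for $\theta_2$ and then for $\theta_3$, gives
\[
y^2\,\C[y,z]\,\theta_1\subset\g,\qquad x^2y^2\,\C[x,y,z]\,\theta_1\subset\g .
\]
So $x^2y^2\theta_1\in L$. Lemma \ref{lem:move} with $V=\theta_2$ and $f=y$ gives $x^2y^3\theta_2\in L$, and the algebraic form of Lemma \ref{lem:global} applies.
\end{proof}

\subsection{A triple without a tree}
The proof of Theorem \ref{thm:main} used condition (2) only through its consequence
\begin{enumerate}[label=(2$'$)]
\item in a suitable numbering of $\theta_2,\dots,\theta_n$, the algebra $A_{j-1}$ meets $\ker\theta_j^2\setminus\ker\theta_j$ for each $j\geq2$.
\end{enumerate}
Theorems \ref{thm:main}, \ref{thm:one} and \ref{thm:alg} therefore hold with (2$'$) in place of (2). The following example shows that (2$'$) is a weaker condition on a tuple.

Let $d\geq2$. The regular functions $\tilde x=q(z+y)/y$, $y$ and $\tilde z=z+y$ are the components of the time-one map of $\theta_2$. They generate $\C[D_q]$ and satisfy $\tilde xy=q(\tilde z)$. Let $\tilde\theta_3$ be given by the formula for $\theta_3$ in these coordinates. Since $\ker\theta_1=\C[z]$, $\ker\theta_2=\C[y]$ and $\tilde x\in\ker\tilde\theta_3$, the triple $(\theta_1,\theta_2,\tilde\theta_3)$ satisfies (1). It satisfies (2$'$) with $a_2=z$ and $a_3=z+y$.

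For the degree function of the locally nilpotent derivation $\tilde\theta_3$ we have $\deg\tilde x=0$ and $\deg\tilde z=1$. Hence $\deg y=d$ and $\deg z=\deg(\tilde z-y)=d$. So neither $\C[y]$ nor $\C[z]$ contains an element of degree one. No edge can leave $\tilde\theta_3$, and (2) fails.

\end{document}
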